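\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Walker's Hamilton cycle in $G_{n,p}$]{A short proof that Walker builds a Hamilton cycle in $G_{n,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Walker-Breaker game, one player has to collect her edges along a walk, while her opponent may claim edges anywhere. Clemens, Gupta and Mogge showed that for $p\geq n^{-2/3+\eps}$ Walker asymptotically almost surely wins the $(2:2)$ Hamiltonicity game on $G_{n,p}$.

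We give a short proof of their theorem. We fix an auxiliary spanning tree of bounded depth and represent each of its edges by a bundle of small structures which Walker can cross. One application of Janson's inequality provides bundles that barely overlap, and one potential function then controls the whole game.
\end{abstract}

\maketitle

\section{Introduction}

In the $(m:b)$ \emph{Maker-Breaker game} on a graph $G$, two players take turns in claiming free edges of $G$, Maker up to $m$ and Breaker up to $b$ per move. Maker tries to occupy a prescribed structure, such as a spanning tree or a Hamilton cycle, and Breaker tries to prevent this. We are concerned with the case where the board is the binomial random graph $G\sim G_{n,p}$. As usual, an event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

\medskip

{\bf Connectivity and Hamiltonicity on random boards.} If Maker is free to choose any edges, then very sparse boards suffice for her. The threshold probability for her win in the $(1:1)$ game is $(1+o(1))\ln n/n$, both for spanning trees, by Stojakovi\'c and Szab\'o~\cite{SS}, and for Hamilton cycles, by Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS}.

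\medskip

{\bf Connector and Walker.} The picture changes once Maker's choices are restricted. London and Pluh\'ar~\cite{LP} required her graph to be connected at all times. In this variant she is called \emph{Connector}, and Clemens, Kirsch and Mogge~\cite{CKM} located the threshold for the $(2:2)$ connectivity game at $n^{-2/3+o(1)}$.

A stronger restriction is due to Espig, Frieze, Krivelevich and Pegden~\cite{EFKP}. Their player, \emph{Walker}, stands at a vertex. In a \emph{step} she goes to a neighbour along an edge that Breaker does not own, and she claims this edge if it is still free. In the $(2:2)$ \emph{Walker-Breaker game} a move of Walker consists of two steps, and a move of Breaker consists of claiming at most two free edges. Clemens, Gupta and Mogge proved the following.

\begin{thm}[\cite{CGM}]\label{thm:main}
Fix $\eps\in(0,1)$ and let $p\geq n^{-2/3+\eps}$. Then $G\sim G_{n,p}$ is a.a.s.\ such that Walker can force a Hamilton cycle in her graph in the $(2:2)$ Walker-Breaker game on $G$.
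\end{thm}

By Breaker's strategy in~\cite{CKM}, the exponent $2/3$ cannot be increased. The purpose of this paper is a short proof of Theorem~\ref{thm:main} and of its extension to locally resilient properties (Theorem~\ref{thm:general}).

\medskip

{\bf The two proofs.} As far as we know, the proof in~\cite{CGM} is the only previous one. It rests on a graph $\cS_k$ which Walker can cross from one designated vertex to another, however Breaker replies. There, Walker approaches every target through a copy of $\cS_k$ that starts at distance two from her home vertex. Keeping such copies available requires a level-by-level analysis of candidate sets and of the influence of each edge on them. It also requires three interleaved substrategies, each with its own auxiliary game.

We keep the graph $\cS_k$, but we let Walker cross several copies in a row, following an auxiliary tree of bounded depth. Each vertex then only has to be reached from its parent, and no vertex is the parent of many others. This allows us to reserve, before the game starts, a bundle of copies for every tree edge, in such a way that each edge of $G$ is used a bounded number of times. A move of Breaker now spoils only a bounded number of reserved copies, and a single box game is enough for the whole strategy.

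Several ingredients are borrowed. The graph $\cS_k$ and the way to cross it come from~\cite{CGM}, with a precursor in~\cite{CKM}. The idea of generating a random subgraph during the play is due to Ferber, Krivelevich and Naves~\cite{FKN}; it was adapted to Walker by Clemens and Tran~\cite{CT} and is used in~\cite{FM,CGM} as well. We find the bundles by Janson's inequality and repeated greedy packing, which is the method behind the Connecting Lemma of Nenadov and \v{S}kori\'c~\cite{NS}. All of these steps are proved below. We quote only the inequalities of Chernoff and Janson, the determinacy of finite games and, as in~\cite{CGM}, the resilience theorem of Lee and Sudakov.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the box game and the probabilistic tools. In Section~\ref{sec:structures} we define the bundles and state the Technical Lemma, which says that they exist. Walker's strategy is described and analysed in Section~\ref{sec:strategy}, and the Technical Lemma is proved in Section~\ref{sec:technical}. Section~\ref{sec:concluding} comments on other biases.

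\subsection{Notation}
We write $e(G)$ for the number of edges of a graph $G$ and $d_G(v)$ for the degree of a vertex $v$. At any moment of a game, $W$ and $B$ denote the spanning subgraphs of the board formed by the edges of Walker and of Breaker. A \emph{round} is a move of Walker together with Breaker's reply. Breaker may also have an opening move before the first round, so it does not matter who begins. Throughout, $n$ is sufficiently large.

\section{Preliminaries}\label{sec:prelim}

\subsection{A box game}
The next lemma is a form of the MinBox theorem of~\cite{FKN}, which goes back to~\cite{CE,GS}. We prove it with an exponential potential in the manner of Erd\H{o}s and Selfridge~\cite{ES}.

\begin{lemma}\label{lem:box}
Let $b>0$. Each element $v$ of an $n$-element set has a weight $w(v)\geq 0$ and a counter $t(v)$. Initially the total weight is at most $b$, all counters are $0$, and all elements are active. The following phase is then repeated. An active element $x$ maximizing $w(x)-2b\,t(x)$ is chosen. Next, weights are increased, by at most $b$ in total. Finally, $t(x)$ is increased by $1$, and $x$ may be made inactive for good. Then at all times every active element $v$ satisfies
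\[
w(v)\leq 2b\,\bigl(t(v)+\log_2 n+1\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be the sum of $2^{w(v)/(2b)-t(v)}$ over all active $v$. Initially $\Phi\leq \sqrt2\,n$. At the start of a phase, the chosen element $x$ has the largest summand, say $M$. Since $2^y-1\leq y$ for $y\in[0,1]$, adding $a\leq b$ to a weight raises its summand by at most $Ma/(2b)$. Hence the new weights raise $\Phi$ by at most $M/2$. At the end of the phase the summand of $x$ is halved or removed, which lowers $\Phi$ by at least $M/2$. So whenever a phase starts we have $\Phi\leq\sqrt2\,n$, and thus $w(v)/(2b)-t(v)\leq\log_2 n+1/2$ for all active $v$. Within the phase the left-hand side grows by at most $1/2$.
\end{proof}

\subsection{Probabilistic tools}
The following two inequalities can be found in~\cite[Chapter~2]{JLR}.

\begin{lemma}[Chernoff]\label{lem:chernoff}
Let $X$ be binomially distributed with mean $\mu$. Then $\Prob(|X-\mu|\geq\delta\mu)\leq 2\exp(-\delta^2\mu/3)$ for $0<\delta\leq1$, and $\Prob(X\geq y)\leq\exp(-y)$ for $y\geq 7\mu$.
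\end{lemma}

\begin{lemma}[Janson]\label{lem:janson}
Let $(L_i)$ be a finite, non-empty, indexed family of subgraphs of $K_n$, each with at least one edge. Put $\mu=\sum_i p^{e(L_i)}$ and $\Delta=\sum_{(i,j)}p^{e(L_i\cup L_j)}$, where the second sum runs over all ordered pairs, including those with $i=j$, for which $L_i$ and $L_j$ share an edge. Then $G_{n,p}$ contains none of the $L_i$ with probability at most $\exp(-\mu^2/(2\Delta))$.
\end{lemma}

By Lemma~\ref{lem:chernoff} and a union bound, if $q\geq\ln^2(n)/n$, then $H\sim G_{n,q}$ a.a.s.\ satisfies
\begin{equation}\label{eq:degrees}
0.9\,nq\leq d_H(v)\leq 1.1\,nq\qquad\text{for every vertex }v.
\end{equation}

\begin{dfn}
A monotone increasing graph property $\cP=\cP_n$ is \emph{$(q,\gamma)$-resilient} if the following holds a.a.s.\ for $H\sim G_{n,q}$: whenever $H'\subseteq H$ satisfies $d_{H'}(v)\leq\gamma\, d_H(v)$ for all $v$, deleting the edges of $H'$ from $H$ leaves a graph with property $\cP$.
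\end{dfn}

\begin{thm}[Lee and Sudakov~{\cite[Theorem~1.1]{LS}}]\label{thm:LS}
For each $\delta>0$ there is $C$ such that, for $q\geq C\ln(n)/n$, a.a.s.\ all spanning subgraphs of $G_{n,q}$ of minimum degree at least $(1/2+\delta)nq$ are Hamiltonian.
\end{thm}

Since $\frac34\cdot0.9>\frac23$, Theorem~\ref{thm:LS} and~\eqref{eq:degrees} show that Hamiltonicity is $(\ln^2(n)/n,\,1/4)$-resilient.

\section{Good structures}\label{sec:structures}

\subsection{The graph $\cS_k$}

\begin{dfn}[\cite{CGM}]
Take the rooted tree in which all leaves have depth $k$ and all other vertices have three children. Replace each edge by a path of length two, and merge all leaves into one vertex. The result is $\cS_k$. The root is its \emph{start}, and the merged vertex is its \emph{end}. These two vertices are the \emph{terminals}, and all others are \emph{inner} vertices.
\end{dfn}

Note that deleting the end from $\cS_k$ leaves a tree, and that the terminals are at distance $2k$.

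\begin{lemma}[\cite{CGM}]\label{lem:cross}
Suppose that Walker is to move and stands at the start of a copy of $\cS_k$ in which Breaker owns at most two edges. Then she can reach the end of this copy in exactly $k$ moves.
\end{lemma}

\begin{proof}
For $k=0$ the start is the end. For $k\geq1$ the copy splits into three edge-disjoint branches. Each is a path of length two from the start, followed by a copy of $\cS_{k-1}$ with the same end. Some branch has no edge of Breaker, and Walker moves along its initial path. After Breaker's reply, he owns at most two edges in the copy of $\cS_{k-1}$ ahead of her, so induction applies.
\end{proof}

\subsection{Links along a tree}
For the rest of the paper fix $\eps\in(0,1)$, let $p\geq n^{-2/3+\eps}$, and put
\[
k=\lceil 4/\eps\rceil,\qquad r=\lceil n^{1/k}\rceil,\qquad m=\lfloor r/e(\cS_k)\rfloor .
\]
Then
\begin{equation}\label{eq:parameters}
r^k\geq n,\qquad r^3\ln n=o(n^{\eps}),\qquad \ln n=o(m).
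\end{equation}
Our vertex set is $V=\{0,1,\ldots,n-1\}$. Let $T$ be the tree on $V$ with root $0$ in which the parent of $x\neq0$ is $\lfloor x/r\rfloor$. It has depth at most $k$, and each vertex has at most $r$ children. The edges of $T$ need not be edges of the board.

\begin{dfn}
For $x\in V\setminus\{0\}$, an \emph{$x$-link} is an injection $V(\cS_k)\to V$ that maps the start to the parent of $x$ and the end to $x$. A \emph{link} is an $x$-link for some $x$. The edges of a link are the images of the edges of $\cS_k$, and a link lies \emph{in $G$} if all its edges belong to $G$.
\end{dfn}

\begin{lemma}[Technical Lemma]\label{lem:technical}
A.a.s.\ $G\sim G_{n,p}$ has the following property. For every $x\in V\setminus\{0\}$ one can choose a set $\cL_x$ of $m$ many $x$-links in $G$, in such a way that each edge of $G$ belongs to at most $k$ links of $\bigcup_x\cL_x$.
\end{lemma}

The proof is given in Section~\ref{sec:technical}. We first show how Walker uses these bundles.

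\section{Walker's strategy}\label{sec:strategy}

We prove the following statement about arbitrary resilient properties.

\begin{thm}\label{thm:general}
For all $\eps,\gamma\in(0,1)$ there is $c>0$ such that the following holds. Let $p\geq n^{-2/3+\eps}$ and $\ln^2(n)/n\leq q\leq cp$, and let $\cP$ be a monotone increasing $(q,\gamma)$-resilient property. Then a.a.s.\ Walker can force her graph to have property $\cP$ in the $(2:2)$ game on $G\sim G_{n,p}$.
\end{thm}

Theorem~\ref{thm:main} is the case where $\cP$ is Hamiltonicity, $q=\ln^2(n)/n$ and $\gamma=1/4$. The case $q=p/\ln n$ is the extension established in~\cite{CGM}.\footnote{Theorem~4.1 in the arXiv version of~\cite{CGM} assumes resilience at density $p$, but its proof uses resilience at density $p/\ln n$. Some loss of density is necessary: having at least $n^2p/3$ edges is $(p,1/4)$-resilient, yet Breaker can take about half of the board.}

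\subsection{Setup}
Put
\[
b=2(k+2)(2k^2+1)\qquad\text{and}\qquad c=\gamma/(42b).
\]
Let $G$ have the property in Lemma~\ref{lem:technical}, fix the sets $\cL_x$, and put $\cL_0=\varnothing$. The \emph{weight} of a vertex $v$ is
\[
w(v)=d_B(v)+\bigl|\{L\in\cL_v:\ L\text{ contains an edge of }B\}\bigr|.
\]
Each edge that Breaker claims raises the total weight by at most $k+2$.

Walker starts at vertex $0$ and plays in \emph{phases}, each of which has a \emph{target} vertex. Let $t(v)$ be the number of completed phases with target $v$. In the course of the game she tosses one coin for each edge of $G$. The coins are independent and succeed with probability $q/p$, and $H$ denotes the spanning subgraph of $G$ formed by the successful edges. Initially all vertices are \emph{active}.

\subsection{Strategy description}
As long as some vertex is active, Walker plays the following phase. All her choices and coin tosses take place when it is her turn.

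\begin{enumerate}
\item[(i)] \emph{Target.} She chooses an active vertex $x$ that maximizes $w(x)-2b\,t(x)$. Let $0=x_0,x_1,\ldots,x_j=x$ be the path from $0$ to $x$ in $T$.
\item[(ii)] \emph{Journey.} For $i=1,\ldots,j$ she goes from $x_{i-1}$ to $x_i$ in $k$ moves. If she made this crossing in an earlier phase, she repeats the same moves along her own edges. Otherwise she picks a link of $\cL_{x_i}$ that has no edge of $B$, and applies Lemma~\ref{lem:cross}.
\item[(iii)] \emph{Coins.} One at a time, she tosses the coins not yet tossed of the edges at $x$, until one succeeds or none is left. If the coin of an edge $xy$ succeeds and $xy\notin B$, she makes the move $x\to y\to x$.
\item[(iv)] \emph{Return.} She retraces her journey to $0$. Then $t(x)$ goes up by $1$, and $x$ becomes inactive if no coin succeeded in~(iii).
\end{enumerate}

\subsection{Strategy discussion}

\begin{clm}\label{clm:follow}
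Walker can always follow the strategy, and at all times every active vertex $v$ satisfies
\begin{equation}\label{eq:weight}
w(v)\leq 2b\,\bigl(t(v)+\log_2n+1\bigr).
\end{equation}
\end{clm}

\begin{proof}
A phase lasts at most $2k^2+1$ rounds, so it raises the total weight by at most $b$. An opening move of Breaker also contributes at most $b$. Hence, by Lemma~\ref{lem:box}, \eqref{eq:weight} holds for as long as Walker follows the strategy. The only possible obstacle is that she finds no suitable link for a new crossing from $x_{i-1}$ to $x_i$. But when this crossing is new, $x_i$ was not the target of an earlier phase. So $x_i$ is active and $t(x_i)=0$, which gives $w(x_i)\leq 2b(\log_2n+1)<m$ by~\eqref{eq:parameters}. Thus some link of $\cL_{x_i}$ has no edge of $B$.
\end{proof}

Each phase reveals a new edge of $H$ or makes a vertex inactive. So the strategy stops within $n^2$ phases, and by then every coin has been tossed. Call a toss \emph{late} if Breaker owns its edge at the time of the toss. Let $H'\subseteq H$ consist of the edges whose toss was late and successful. By~(iii), Walker ends up with all edges of $H\setminus H'$.

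\begin{clm}\label{clm:late}
For every vertex $v$, at most $2b(d_H(v)+\log_2n+1)$ tosses on edges at $v$ are late.
\end{clm}

\begin{proof}
Consider the last toss on an edge at $v$. At this moment $v$ is still active. Hence every completed phase with target $v$ has revealed a new edge of $H$ at $v$, and so $t(v)\leq d_H(v)$. The number of late tosses at $v$ is at most the current value of $d_B(v)\leq w(v)$, and~\eqref{eq:weight} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Stop the game after $(2k^2+1)n^2$ rounds, and declare Walker the winner if her graph has property $\cP$. This is a finite game of perfect information, so one of the players has a deterministic winning strategy. For every board fix a deterministic strategy for Breaker, a winning one if he has one. Now sample $G\sim G_{n,p}$ and let Walker play as above against this strategy. (If $G$ lacks the property in Lemma~\ref{lem:technical}, toss all coins without playing.) It suffices to show that she a.a.s.\ wins this random experiment, because then Breaker a.a.s.\ has no winning strategy on $G$.

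Over the choice of $G$ and of the coins we have $H\sim G_{n,q}$. So a.a.s.\ $H$ satisfies~\eqref{eq:degrees}. In that case, by Claim~\ref{clm:late}, there are at most $D=\lfloor 3bnq\rfloor$ late tosses at each vertex.

Let $Y_v$ count the successes among the first $D$ late tosses on edges at $v$, or among all of them if there are fewer. Whether a toss is late is decided before it is made, and its outcome is independent of the past. Hence $Y_v$ is stochastically dominated by $\operatorname{Bin}(D,q/p)$, whose mean is at most $3bc\,nq=\gamma nq/14$. Lemma~\ref{lem:chernoff} yields
\[
\Prob(Y_v\geq\gamma nq/2)\leq\exp(-\gamma nq/2)=o(1/n).
\]
Therefore a.a.s.\ $d_{H'}(v)=Y_v\leq\gamma nq/2\leq\gamma\,d_H(v)$ for all $v$. As $\cP$ is $(q,\gamma)$-resilient, $H\setminus H'$ a.a.s.\ has property $\cP$, and then so does $W\supseteq H\setminus H'$.
\end{proof}

\section{Proof of the Technical Lemma}\label{sec:technical}

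Let $s$ be the number of inner vertices of $\cS_k$, and let $h=e(\cS_k)$. A \emph{piece} is a subgraph $J\subseteq\cS_k$ with at least one edge and no isolated vertex, and $i(J)$ denotes its number of inner vertices. We prepare the proof with two claims. The first is the only place where the exponent $2/3$ matters.

\begin{clm}\label{clm:density}
Every piece $J$ satisfies $n^{i(J)}p^{e(J)}\geq n^{\eps}$. If $J$ contains no terminal, then $n^{i(J)}p^{e(J)}\geq n^{1+\eps}$.
\end{clm}

\begin{proof}
The left-hand side is multiplicative over components, so we may assume that $J$ is connected. Write $i=i(J)$ and $e=e(J)$, and note that $n^ip^e\geq n^{i-2e/3+\eps e}$.

If $J$ does not contain the end, it is a tree. Then $i=e$ if $J$ contains the start, and $i=e+1$ otherwise. In both cases the claim follows.

Now let $J$ contain the end. Let $g$ of its inner vertices be midpoints of the paths of length two in the definition of $\cS_k$, and put $\sigma=1$ if $J$ contains the start and $\sigma=0$ otherwise. Every edge meets a midpoint, and midpoints have degree two. Moreover, if all edges are directed away from the start, then midpoints have outdegree $1$, the end has outdegree $0$, and all other vertices have outdegree $3$. Thus
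\begin{equation}\label{eq:two}
e\leq 2g\qquad\text{and}\qquad e\leq g+3(i-g+\sigma).
\end{equation}
Adding these gives $i-2e/3\geq-\sigma$, which settles the case $\sigma=0$. If $\sigma=1$, then $J$ contains a path between the terminals. So $e\geq2k$, and $i-2e/3+\eps e\geq-1+2k\eps\geq\eps$.
\end{proof}

It follows that for every piece $J$,
\begin{equation}\label{eq:extend}
\text{every map }V(J)\to V\text{ extends to at most }r\,n^{s-\eps}p^{e(J)}\text{ links.}
\end{equation}
Indeed, an extension is determined by the image $x$ of the end and the images of the remaining $s-i(J)$ inner vertices. If $J$ contains a terminal, then $x$ or its parent is prescribed, which leaves at most $r\,n^{s-i(J)}$ extensions. Otherwise there are at most $n^{1+s-i(J)}$. In both cases Claim~\ref{clm:density} gives~\eqref{eq:extend}.

\begin{clm}\label{clm:hall}
A.a.s.\ $G\sim G_{n,p}$ has the following property. For every non-empty $I\subseteq V\setminus\{0\}$ and every set $F$ of at most $r^2|I|$ pairs of vertices, there are $x\in I$ and an $x$-link in $G$ with no edge in $F$.
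\end{clm}

\begin{proof}
Fix $I$ and $F$, and let $\cL$ be the family of all $x$-links in $K_n$ with $x\in I$ and no edge in $F$. For each $x$ there are $(1-o(1))n^s$ many $x$-links. By~\eqref{eq:extend}, applied to single edges, each pair in $F$ is an edge of at most $2hr\,n^{s-\eps}$ links. As $r^3=o(n^\eps)$, the set $F$ excludes only $o(|I|n^s)$ links. So, in the notation of Lemma~\ref{lem:janson},
\[
\mu=|\cL|\,p^h\geq\tfrac12|I|\,n^sp^h .
\]

To bound $\Delta$, fix $L\in\cL$. If $L'\in\cL$ shares an edge with $L$, then the edges of $\cS_k$ that $L'$ maps to edges of $L$ form a piece $J$, and $e(L\cup L')=2h-e(J)$. Since $L'$ maps $V(J)$ into the vertex set of $L$, the number of possibilities for $J$ and the restriction of $L'$ to $V(J)$ is at most a constant $C=C(k)$. By~\eqref{eq:extend}, each possibility contributes at most
\[
r\,n^{s-\eps}p^{e(J)}\cdot p^{2h-e(J)}=r\,n^{s-\eps}p^{2h}
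\]
to $\Delta$. Summing over $L$ gives $\Delta\leq C\mu\,r\,n^{s-\eps}p^h$. Hence $G$ contains no member of $\cL$ with probability at most
\[
\exp\left(-\frac{\mu^2}{2\Delta}\right)\leq\exp\left(-\frac{|I|\,n^{\eps}}{4Cr}\right).
\]
For $|I|=j$ there are at most $n^j\cdot n^{2r^2j}$ choices of $I$ and $F$. So the property fails with probability at most
\[
\sum_{j\geq1}\exp\left(j\Bigl(3r^2\ln n-\frac{n^\eps}{4Cr}\Bigr)\right),
\]
which is $o(1)$ by~\eqref{eq:parameters}.
\end{proof}

\subsection{Main proof}
Let $G$ have the property in Claim~\ref{clm:hall}, and let $I\subseteq V\setminus\{0\}$. Take a maximal collection of pairwise edge-disjoint links in $G$ that has at most $m$ many $x$-links for each $x\in I$, and no other links. Its edge set $F$ satisfies $|F|\leq hm|I|\leq r|I|$. Let $I'$ be the set of those $x\in I$ that received fewer than $m$ links. By maximality, every $x$-link in $G$ with $x\in I'$ has an edge in $F$. So either $I'$ is empty, or Claim~\ref{clm:hall} gives $r^2|I'|<|F|$. In both cases
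\[
|I'|\leq|I|/r .
\]
For $x\in I\setminus I'$, let $\cL_x$ consist of the $m$ links that $x$ received. Then repeat the procedure with $I'$ in place of $I$, again in the whole graph $G$.

Starting from $I=V\setminus\{0\}$, at most $(n-1)/r^k<1$ vertices are left after $k$ applications, so every $\cL_x$ has been defined. Each application uses each edge of $G$ at most once. This proves Lemma~\ref{lem:technical}, and with it Theorems~\ref{thm:general} and~\ref{thm:main}.\qed

\section{Concluding remarks}\label{sec:concluding}

{\bf Larger biases for Breaker.} It is noted in~\cite{CGM} that most of the ideas there carry over to other biases. For the $(2:\beta)$ game with a fixed integer $\beta\geq2$, the present proof needs only three changes. In the definition of $\cS_k$ and in Lemma~\ref{lem:cross}, use $\beta+1$ children and allow $\beta$ edges of Breaker. In Section~\ref{sec:strategy}, take $b=\beta(k+2)(2k^2+1)$. Finally, \eqref{eq:two} becomes $e\leq2g$ and $e\leq g+(\beta+1)(i-g+\sigma)$, and adding $\beta$ times the first inequality to twice the second gives
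\[
i-\frac{\beta+2}{2\beta+2}\,e\geq-\sigma .
\]
Hence Theorems~\ref{thm:main} and~\ref{thm:general} hold in the $(2:\beta)$ game for $p\geq n^{-(\beta+2)/(2\beta+2)+\eps}$, with $c$ depending also on $\beta$. We do not prove a matching result for Breaker when $\beta\geq3$.

\end{document}
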